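\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{asp}{Assumption}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Efficient capture history analysis for single-catch and removal surveys\\ without detection times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Most surveys with single-catch traps record the occasion of each capture but not its time. Competition for traps then makes the likelihood a high-dimensional integral, and efficient inference from such data is a long-standing open problem. We show that the score of this likelihood can be recovered without evaluating it. Suppose that there are $K$ traps and that each animal--trap hazard is of order $\eps$, where $1/\eps$ measures the number of traps in a home range. Then the exact score differs from an explicit centered sum over capture histories by $O(K\eps)$ in mean square, against a Fisher information of order $K$. The bound allows irregular trap layouts, varying density and any level of trap saturation, and it covers both capture-recapture and removal surveys. For identifiable models it gives local asymptotic normality, a formula for the information, and a computable efficient estimator whenever $K\to\infty$ and $\eps\to0$, at any relative rate. We use it to explain the known robustness of the multi-catch approximation. We also show that an untimed removal survey can separate density, detection scale and occasion effects at the parametric rate.
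\end{abstract}

\section{Introduction}

Spatial capture-recapture (SCR) estimates animal density from the places at which identifiable animals are caught \citep{efford2004,borchers2008}. It was first developed for grids of cage traps. These are single-catch traps: once sprung, a trap is out of use until it is checked. The same is true of the kill traps used in removal surveys. Traps are usually checked once a day, so the data show which animal was in which trap, but not when it arrived.

\citet{efford2009} gave likelihoods for other detector types and left the single-catch case open. Two substitutes are in common use. One ignores trap closure and fits the multi-catch likelihood. In simulations this estimates average density surprisingly well, but it misestimates the height of the detection function and deteriorates when saturation is high and density varies \citep{distiller2015}. The other is inverse prediction, which matches a few chosen summaries to their simulated means \citep{efford2004,efford2023}. It has not been known which summaries, if any, retain the information in the data.

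More is known when capture times are recorded. Building on \citet{distiller2015}, \citet{baer2026} derived an exact and tractable likelihood for timed single-catch and removal data, and showed that timed removal data identify abundance. They note that the untimed likelihood is an integral of theirs, and they leave it for future work. They also leave open whether removal data can distinguish spatial detection from variation in density and in time. The integral has one dimension for each capture, and it does not factorize over animals or traps.

Here we construct an efficient estimator for untimed data. Our main result is that the exact score is close to a sum of explicit contributions from the observed capture histories. The error is governed by the hazard of a single animal at a single trap. Trap saturation can be arbitrarily high, and the relative error does not grow with the size of the array. Two facts make this possible. There is a large family of statistics whose conditional mean given the data is exactly zero, and the linear equation that selects the right member of this family is well conditioned at every saturation level.

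Local asymptotic normality is known for mean-field diffusions in which all particles are followed through time \citep{dellamaestra2023,heidari2025}. In our setting the event times, the activity centers and the uncaptured animals are all hidden. We borrow several general devices: the inverse-intensity weights of \citet{stoyan1991}, interaction graphs as in \citet{graham1997}, the exponential weights of \citet{combes1973}, Le Cam's discretized pilot estimator, and calibration by simulation \citep{gourieroux1993,efford2004}.

Section~\ref{sec:meth} describes the model, states the score approximation, constructs the estimator, and treats single-catch grids and removal surveys in detail. Section~\ref{sec:disc} discusses the scope of the results. The proofs are in the Appendix.

\section{Methodology}
\label{sec:meth}

\subsection{Setup}

Traps $k=1,\dots,K$ at positions $x_k\in\R^2$ operate on $J$ occasions, where occasion $j$ is the time interval $(j-1,j]$. Activity centers form a Poisson process with intensity $D(s)$. While an animal with center $s$ is free and trap $k$ is open, the trap catches it with hazard $\lambda_k(s,t,b)$, where $b=1$ if the animal has been caught before and $b=0$ otherwise. A capture closes the trap and holds the animal until the end of the occasion, when traps are reset and animals released. A removal survey is the case $\lambda_k(s,t,1)=0$. These are the single-catch and removal models of \citet{baer2026} with Poisson abundance. Both $D$ and $\lambda$ depend on a parameter $\theta$ in a compact convex Euclidean set $\Theta$.

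The \emph{record} $\xi$ of an animal consists of its center $s$ and its captures $(k,t)$. Its \emph{capture history} $\omega=\omega(\xi)$ lists only the trap and occasion of each capture. The observed data are the histories $\omega_1,\dots,\omega_n$ of the animals caught at least once. Theorems~\ref{thm:score} and~\ref{thm:eff} also hold if a fixed set of traps carries timers, with the capture times at those traps included in $\omega$.

We take the unit of length to be an upper bound on the distance at which an animal can be caught.

\begin{asp}
\label{asp:scale}
For some $\eps\in(0,1]$, some $B<\infty$ and all $\theta$,
\[
\lambda_k(s,t,b)\le B\eps\, I\{\|s-x_k\|\le1\},\qquad D(s)\le B/\eps,\qquad \int D(s)\,\d s\le BK,
\]
and no disc of radius one contains more than $B/\eps$ traps.
\end{asp}

Thus an animal can be exposed to about $1/\eps$ traps, and a trap to about $1/\eps$ animals. Small $\eps$ does not mean low saturation. The total hazard at a trap can be of order $B^2$, and $B$ is arbitrary, so any proportion of the traps below one may be filled on each occasion. In particular, the multi-catch likelihood remains misspecified as $\eps\to0$.

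\begin{asp}
\label{asp:smooth}
The sets on which $D$ and $\lambda_k$ vanish do not depend on $\theta$. Elsewhere, $\log D$ and $\log\lambda_k$ have first and second derivatives in $\theta$ bounded by $B$.
\end{asp}

If all hazards are multiplied by a common daily activity pattern that integrates to one on each occasion, a change of time shows that the law of untimed data is unchanged. Such a pattern need not be modeled.

Throughout, $C$ denotes a constant that depends on $B$, $J$ and $\Theta$, but not on $K$, $\eps$ or the trap layout. A dot denotes the gradient in $\theta$. For a measure $m$ we write $mg=\int g\,\d m$. For functions of trap and time we write $\ip{u}{v}=\sum_k\int_0^Ju_k(t)v_k(t)\,\d t$.

\subsection{Score}

For a record $\xi$, define
\begin{align*}
r_k(\xi,t)&=\lambda_k(s,t,b)\,I\{\text{the animal is free just before }t\},\\
c_k(\xi,t)&=I\{\text{it is in trap $k$ just before }t\},\\
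o_k(\xi,t)&=I\{\text{it enters trap $k$ at or after $t$, on the same occasion}\},
\end{align*}
and $p(\xi)=D(s)\prod_{(k,t)\in\xi}r_k(\xi,t)$. Let $\Xi$ be the counting measure of the records of all animals, caught or not. Trap $k$ is open when $1-\Xi c_k(\cdot,t)=1$. The likelihood of the full data is therefore \citep[cf.][Lemma 1]{baer2026}
\begin{equation}
\label{eq:full}
e^{-\int D}\,\Bigl\{\prod_{\xi\in\Xi}p(\xi)\Bigr\}\exp\bigl(-\ip{\Xi r}{1-\Xi c}\bigr),
\end{equation}
provided that no two records use the same trap on the same occasion. The reference measure $\d\xi$ is Lebesgue measure in centers and times and counting measure in traps. Let $L(\theta)$ be the likelihood of the observed data, and let $S=\nabla\log L(\theta)$ be its score.

We first define a reference survey in which animals are independent. In it, the hazard at trap $k$ is multiplied by a deterministic availability $y_k(t)$. Let $\mu$ be the resulting intensity measure of records. We choose $y$ to be self-consistent, in that on occasion $j$
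\begin{equation}
\label{eq:mf}
y_k(t)=\exp\Bigl\{-\int_{j-1}^th_k(u)\,\d u\Bigr\},\qquad h_k(t)=\mu r_k(\cdot,t).
\end{equation}
This is a system of ordinary differential equations with a unique solution. Since $(\mu c_k)'=y_kh_k=-y_k'$ within occasions, we have $y=1-\mu c$ and
\begin{equation}
\label{eq:mu}
\mu(\d\xi)=p(\xi)\exp\bigl\{-\ip{o(\xi)}{\mu r}-\ip{r(\xi)}{1-\mu c}\bigr\}\,\d\xi .
\end{equation}

The reference survey captures the average effect of saturation. It does not capture the dependence between animals, which affects the score at leading order. This dependence is described by
\[
W(\xi,\xi')=\ip{r(\xi)}{c(\xi')}+\ip{c(\xi)}{r(\xi')},\qquad \cW g(\xi)=\int W(\xi,\xi')g(\xi')\,\mu(\d\xi').
\]
Here $W(\xi,\xi')$ is the cumulative hazard that two animals spare each other by closing traps. Let $\Pi g$ be the conditional mean of $g$ given $\omega$ under $\mu$ for records with a capture, and let $\Pi g=0$ for records without one. This is an orthogonal projection in $L^2(\mu)$. Put
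\begin{equation}
\label{eq:lf}
\ell(\xi)=\frac{\dot p(\xi)}{p(\xi)}-\ip{\dot r(\xi)}{y},\qquad f(\xi)=\ell(\xi)+\ip{c(\xi)}{\mu\dot r}.
\end{equation}
Our method rests on the linear equation
\begin{equation}
\label{eq:rho}
\rho=(1-\Pi)(f+\cW\rho),
\end{equation}
understood coordinate by coordinate. From its solution we define
\begin{equation}
\label{eq:T}
\phi=\Pi(f+\cW\rho),\qquad T=\sum_{i=1}^n\phi(\omega_i),\qquad \cI=K^{-1}\mu\bigl(\ell\ell^\top-\rho f^\top\bigr).
\end{equation}
At high saturation $\cW$ is not small, so it is not evident that \eqref{eq:rho} can be solved. Our first result says that it always can.

\begin{lem}
\label{lem:solve}
If Assumptions~\ref{asp:scale} and~\ref{asp:smooth} hold, then \eqref{eq:rho} has a unique solution in $L^2(\mu)$. With $\gamma=1/\{1+\sup_\xi\mu W(\xi,\cdot)\}$, the iteration
\begin{equation}
\label{eq:iter}
\rho^{(0)}=0,\qquad \rho^{(m+1)}=(1-\gamma)\rho^{(m)}+\gamma(1-\Pi)(f+\cW\rho^{(m)})
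\end{equation}
reduces the $L^2(\mu)$ error by a factor $1-1/C$ at each step. The functions $\rho$ and $\phi$ and the matrix $\cI$ are bounded by $C$ and are $C$-Lipschitz in $\theta$, in the supremum norm.
\end{lem}

Hence $O(\log K)$ steps give any inverse polynomial accuracy. Each step involves sums over at most $(K+1)^J$ histories and integrals over the center and capture times of one animal. For fixed $J$, the cost is polynomial in $K$ and in the sizes of the habitat mesh and time grid. We treat these fixed-dimensional integrals as exact.

\begin{thm}
\label{thm:score}
If Assumptions~\ref{asp:scale} and~\ref{asp:smooth} hold, then for every $K$, $\eps$ and $\theta$,
\[
\E\bigl\|S-(T-\E T)\bigr\|^2\le CK\eps .
\]
Moreover, $\|\E T-\mu\phi\|\le CK\eps$, and both $\Var(S)$ and $\Var(T)$ are within $CK\sqrt\eps$ of $K\cI$.
\end{thm}

The information in the estimating function $T-\E T$ is $\Cov(S,T)\Var(T)^{-}\Cov(T,S)$. It falls short of the exact Fisher information by the residual variance in the linear regression of $S$ on $T$. By the theorem, this loss is at most $CK\eps$. The formula for $\cI$ is a version of the missing information principle \citep{louis1982}. Its first term is the information in the full data, and its second is the cost of not seeing the centers, the times and the uncaptured animals.

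\subsection{Estimation}

To estimate $\theta$ we need the model to be identifiable. We use the following form of that condition, which Propositions~\ref{prop:grid} and~\ref{prop:region} verify for standard models.

\begin{asp}
\label{asp:id}
There is a known function $\psi(\omega)$ with values in a Hilbert space, zero for uncaptured animals, such that $\|\psi\|\le B$ and $\|\mu_\theta\psi-\mu_{\theta'}\psi\|\ge K\|\theta-\theta'\|/B$ for all $\theta,\theta'\in\Theta$.
\end{asp}

Let the pilot estimate $\theta^{(0)}$ minimize $\|\sum_i\psi(\omega_i)-\mu_\vartheta\psi\|$ over the points $\vartheta\in\Theta$ of a cubic lattice with spacing $\eps+K^{-1/2}$. Let $\widetilde T$ and $\widetilde\cI$ be $T$ and $\cI$ computed at $\theta^{(0)}$. With $m_*=\lceil\log K\rceil$, set
\begin{equation}
\label{eq:est}
\theta^{(m+1)}=\theta^{(m)}+(K\widetilde\cI)^{-1}\bigl(\widetilde T-\overline T_m\bigr),\qquad \widehat\theta=\theta^{(m_*)},
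\end{equation}
projecting onto $\Theta$ if necessary. Here $\overline T_m$ is the average of the same statistic $\widetilde T$ over $m_*^2$ new surveys simulated at $\theta^{(m)}$. Only forward simulation is used, and no capture times are imputed.

\begin{thm}
\label{thm:eff}
Let $K\to\infty$ along a sequence of surveys that satisfy Assumptions~\ref{asp:scale}--\ref{asp:id} with fixed $B$, $J$ and $\Theta$. Let the true value $\theta$ be interior to $\Theta$.
\begin{enumerate}
\item[(i)] There is an $\eps_0>0$, independent of $K$, such that if $\eps\le\eps_0$ then $\|\cI^{-1}\|\le C$ and
\[
\sqrt K(\widehat\theta-\theta)=\cI^{-1}S/\sqrt K+O_P(\sqrt\eps)+o_P(1).
\]
In particular, $\widehat\theta$ is $\sqrt K$-consistent.
\item[(ii)] If $\eps\to0$, however slowly, then the exact likelihood is locally asymptotically normal. That is, for bounded $\tau$,
\[
\log\frac{L(\theta+\tau/\sqrt K)}{L(\theta)}=\frac{\tau^\top S}{\sqrt K}-\frac12\tau^\top\cI\tau+o_P(1),\qquad (K\cI)^{-1/2}S\Rightarrow N(0,I).
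\]
The estimator $\widehat\theta$ is regular and asymptotically efficient, and $\{K\cI(\widehat\theta)\}^{1/2}(\widehat\theta-\theta)\Rightarrow N(0,I)$.
\item[(iii)] If $K\eps^2\to0$, no simulation is needed. The conclusions hold after one step of \eqref{eq:est}, with $\overline T_0$ replaced by $\mu\phi$ computed at $\theta^{(0)}$.
\end{enumerate}
\end{thm}

Efficiency is meant in the sense of the H\'ajek--Le Cam convolution theorem \citep[Section 3.11]{vdvw1996}. No regular estimator has a smaller asymptotic variance, even if it has access to the exact likelihood. The same then holds for smooth functions of $\theta$, such as expected abundance. When every trap has a timer, part (ii) gives local asymptotic normality for the Poisson likelihood of \citet{baer2026}.

\subsection{Single-catch traps}

Consider an untimed SCR survey with $J\ge2$ on a square grid of $K$ traps with spacing $\sqrt\eps$. Let $D=D_0/\eps$ within distance one of the square, and $D=0$ elsewhere. Let $\lambda_k=\eps\alpha G_\sigma(s-x_k)$, where $G_\sigma(u)$ is proportional to $e^{-\|u\|^2/(2\sigma^2)}I\{\|u\|\le1\}$ and integrates to one. The parameter is $\theta=(D_0,\alpha,\sigma)\in\Theta\subset(0,\infty)^3$. For a captured animal, define
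\[
U(\omega)=\frac{\partial}{\partial\sigma}\log\int_{\R^2}\prod_{(k,t)\in\xi}G_\sigma(s-x_k)\,\d s .
\]
Let $T^*$ consist of the number of animals caught, the number of captures, and $\sum_iU(\omega_i)$.

\begin{prop}
\label{prop:grid}
If $\eps\to0$ and $K\eps\to\infty$, then Assumptions~\ref{asp:scale}--\ref{asp:id} hold for large $K$. Moreover, there are matrices $A_K$ such that $\E\|S-A_K(T^*-\E T^*)\|^2=o(K)$.
\end{prop}

Apart from edge and discretization effects, these are the three statistics that make up the multi-catch score. The proof also shows that the limiting law of capture histories is the multi-catch law with the true $D_0$ and $\sigma$. Its capture probability per occasion, $\bar p$, solves
\begin{equation}
\label{eq:mass}
\alpha=\int_0^{\bar p}\frac{\d v}{(1-v)(1-D_0v)},
\end{equation}
a mass-action law of the kind used by \citet{leslie1939}. The multi-catch model instead takes $\alpha=-\log(1-\bar p)$. On a large homogeneous grid it therefore uses efficient summaries, and its limiting error is confined to the height of the detection function. This accounts for the pattern in the simulations of \citet{distiller2015}.

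\subsection{Removal surveys and varying density}

We now allow irregular arrays, habitat covariates and occasion effects. Suppose that the habitat $\mathcal E$ and the traps lie in a fixed compact set of diameter one. Suppose also that the empirical distribution of trap positions converges weakly to a measure $\kappa$ whose support contains a disc. For $s\in\mathcal E$ and $t$ in occasion $j$, let
\[
D(s)=KD_\beta(s),\quad D_\beta(s)=e^{\beta^\top X(s)},\qquad
\lambda_k(s,t,0)=K^{-1}\alpha_jg_\sigma(s-x_k),\quad g_\sigma(u)=e^{-\|u\|^2/(2\sigma^2)},
\]
and let both vanish outside $\mathcal E$. The covariates $X$ are linearly independent, and they are polynomial on each of finitely many sets of positive area that partition $\mathcal E$. This covers trend surfaces, raster covariates and polynomial splines. The parameter is $\theta=(\beta,\alpha_1,\dots,\alpha_J,\sigma)$, with $\alpha_j,\sigma>0$ on $\Theta$.

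\begin{prop}
\label{prop:region}
Consider either a removal survey or an SCR survey with $\lambda_k(s,t,1)=\lambda_k(s,t,0)$, in both cases without capture times. Then Assumptions~\ref{asp:scale}--\ref{asp:id} hold for large $K$ with $\eps=1/K$. Hence the estimator in Theorem~\ref{thm:eff}(iii) is $\sqrt K$-consistent, asymptotically normal and efficient for all of $\theta$.
\end{prop}

The classical removal method assumes constant catchability \citep{zippin1958}, and \citet{efford2009} argued that removal data carry no information about the scale of movement. Proposition~\ref{prop:region} shows that one survey can estimate the density surface, the scale $\sigma$ and unrestricted occasion effects, with neither recaptures nor times. The information comes from competition between traps. Animals are depleted faster where they are exposed to more traps, and this shapes the spatial pattern of occupied traps. The proof shows that the information per trap is bounded away from zero, but it does not show that it is large. For a proposed design, it can be calculated from \eqref{eq:T}.

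\section{Discussion}
\label{sec:disc}

The likelihood for untimed single-catch data is hard to evaluate, but efficient inference does not require evaluating it. One differential equation and one linear equation give a statistic, of the same dimension as $\theta$, that retains all but a fraction $O(\eps)$ of the information. The estimator \eqref{eq:est} can be viewed as the inverse prediction of \citet{efford2004} with asymptotically optimal summaries. The same construction handles removal, behavioral responses, and surveys in which only some traps have timers.

The results have limits. We do not give a closed form for the finite-sample likelihood. Full efficiency is proved as $\eps\to0$, that is, when home ranges cover many traps. For small fixed $\eps$ we obtain $\sqrt K$-consistency and a bound on the information lost, but we do not claim that the loss is zero. The constants are not optimized, and they grow with saturation and with the number of occasions. We have not studied finite-sample performance numerically. For long surveys, an implementation would need to replace the sum over histories in \eqref{eq:iter} by sampling from the reference survey.

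\appendix
\section{Proofs}

We work coordinate by coordinate where convenient. Constants may also depend on moment orders and on the bounds in the hypotheses of a lemma. For a random variable, $\|\cdot\|_q$ is the $L^q$ norm.

\subsection{The reference survey}

Assumption~\ref{asp:scale} gives $\sum_kr_k\le C$ and $h_k\le C$. Changing $y$ to $\tilde y$ changes the law of a record up to time $t$, given its center, by at most $C\int_0^t\max_k|y_k-\tilde y_k|$ in total variation. It therefore changes $h_k(t)$ by at most the same order. Picard iteration gives a unique solution of \eqref{eq:mf}. Gronwall's inequality shows that $y$ and $h$ are $C$-Lipschitz in $\theta$. Also $y_k\ge1/C$, and
\begin{equation}
\label{eq:basic}
C^{-1}p\,\d\xi\le\mu\le p\,\d\xi,\qquad 0\le W\le C\eps,\qquad \mu W(\xi,\cdot)\le C,\qquad W(\xi,\xi)=0,\qquad \mu1\le BK .
\end{equation}
Thus $\cW$ is self-adjoint on $L^2(\mu)$. Its norm on $L^2(\mu)$ and on $L^\infty(\mu)$ is at most $\sup_\xi\mu W(\xi,\cdot)$.

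Under $\mu$ and given $s$, the captures form a counting process with intensities $y_kr_k$. For bounded $g$, let $g_t$ be its conditional mean given the record up to time $t$. The martingale representation theorem \citep[Chapter III]{bremaud1981} gives
\begin{equation}
\label{eq:rep}
g(\xi)=v(s)+\sum_{(k,t)\in\xi}w_k(\xi,t)-\ip{(rw)(\xi)}{y},\qquad \mu(g^2)=\mu(v^2)+\ip{\mu(rw^2)}{y}.
\end{equation}
Here $v=g_0$, and the predictable process $w_k(\xi,t)$ is the jump that $g_t$ would make at a capture $(k,t)$. Both are bounded by $2\|g\|_\infty$. We call $(v,w)$ the coefficients of $g$, and we define
\[
g^+=g+\ip{c}{\mu(rw)} .
\]
The coefficients of $\ell$ are $(\dot D/D,\dot\lambda/\lambda)$, so $f=\ell^+$.

\begin{lem}
\label{lem:square}
Let $\rho$ be any bounded function with $\Pi\rho=0$, and let $(v,w)$ be its coefficients. Put $A_k(t)=\mu\{\rho c_k(\cdot,t)\}/y_k(t)$, and let $\rho^\sharp$ be the function with coefficients $(v,w+A)$. Then
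\begin{equation}
\label{eq:sharp}
(\rho^\sharp)^+=\rho-\cW\rho,\qquad \mu(g\rho^\sharp)=\mu(g^+\rho)\quad\text{for all bounded }g,
\end{equation}
and
\begin{equation}
\label{eq:coercive}
\mu\{\rho(\rho-\cW\rho)\}=\mu\{(\rho^\sharp)^2\}\ge\mu(\rho^2)/C .
\end{equation}
\end{lem}

\begin{proof}
Write $P=\mu(\rho c)=yA$ and $Q=\mu(\rho r)$, so that $\cW\rho=\ip{r}{P}+\ip{c}{Q}$. The function $P_k$ vanishes at the start of each occasion. It also vanishes at the end, because $c_k(\cdot,j)$ is in the range of $\Pi$. Within an occasion, conditioning at the time of capture gives
\[
P_k'=y_k\,\mu\{r_k(\rho_{t-}+w_k)\}=y_k\{Q_k+\mu(r_kw_k)\}.
\]
Hence $A'=Q+\mu(rw)+hA$, and
\[
(\rho^\sharp)^+=\rho+\sum_{(k,t)\in\xi}A_k(t)-\ip{r}{P}+\ip{c}{A'-Q}.
\]
Since $A$ vanishes at the end of each occasion, $\ip{c}{A'}=-\sum_{(k,t)\in\xi}A_k(t)$. This proves the first identity in \eqref{eq:sharp}. If $g$ has coefficients $(v^g,w^g)$, the isometry in \eqref{eq:rep} gives $\mu(g\rho^\sharp)=\mu(g\rho)+\ip{P}{\mu(rw^g)}=\mu(g^+\rho)$, which is the second. Taking $g=\rho^\sharp$ gives the equality in \eqref{eq:coercive}.

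For the inequality, let $e(t)=\mu(\rho_t^2)$. By Cauchy--Schwarz and $\mu c_k\le1$, we have $P_k(t)^2\le\mu\{\rho_t^2c_k(\cdot,t)\}$. Since $\sum_kc_k\le1$, it follows that $\sum_kP_k(t)^2\le e(t)$. The isometry up to time $t$, with $w^2\le2(w+A)^2+2A^2$, now gives
\[
e(t)\le2\mu\{(\rho^\sharp)^2\}+2\int_0^t\sum_k\frac{h_kP_k^2}{y_k}\,\d u\le2\mu\{(\rho^\sharp)^2\}+C\int_0^te(u)\,\d u .
\]
Gronwall's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:solve}]
By \eqref{eq:coercive} and density, the self-adjoint operator $(1-\Pi)(1-\cW)$ on $\ker\Pi$ has spectrum in $[1/C,1/\gamma]$. This gives existence, uniqueness and the convergence of \eqref{eq:iter}.

We next show that $\|\rho\|_\infty\le C\|f\|_\infty$ for any bounded $f$ in \eqref{eq:rho}. Let $x(\xi)$ be the position of the first trap to catch the animal, or its center if it is never caught. Fix $s_0$, and put $u(\xi)=e^{-\zeta\|x(\xi)-s_0\|}$ with $0<\zeta\le1$. Multiplication by $u$ commutes with $\Pi$. If $W(\xi,\xi')>0$, then $\|x(\xi)-x(\xi')\|\le4$, so $\{u(\xi)-u(\xi')\}^2\le C\zeta^2u(\xi)u(\xi')$. Multiplying \eqref{eq:rho} by $u^2\rho$ and integrating gives
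\begin{align*}
\mu(u^2\rho f)&=\mu\{u\rho\,(1-\cW)(u\rho)\}-\frac12\iint\rho(\xi)\rho(\xi')W(\xi,\xi')\{u(\xi)-u(\xi')\}^2\mu(\d\xi)\mu(\d\xi')\\
&\ge(C^{-1}-C\zeta^2)\,\mu(u^2\rho^2).
\end{align*}
Fix $\zeta$ small. Since $D\le B/\eps$, we obtain $\mu(u^2\rho^2)\le C\mu(u^2f^2)\le C\|f\|_\infty^2/\eps$. For a record $\xi$ with center $s_0$, \eqref{eq:basic} then gives
\[
|\cW\rho(\xi)|^2\le\mu(u^2\rho^2)\,\mu\{W(\xi,\cdot)^2u^{-2}\}\le C\|f\|_\infty^2 .
\]
The bound on $\rho$ follows from \eqref{eq:rho}. The functions in \eqref{eq:lf} are bounded, so $\rho$, $\phi$ and $\cI$ are bounded.

Finally, the log density in \eqref{eq:mu} is uniformly Lipschitz in $\theta$. So are $\ell$ and $f$, and so are $\Pi$ and $\cW$ as operators on $L^\infty$. The difference $g=\rho_\theta-\rho_{\theta'}$ therefore satisfies $g=F+(1-\Pi)\cW g$ with $\|F\|_\infty\le C\|\theta-\theta'\|$. Then $g-F$ solves \eqref{eq:rho} with $\cW F$ in place of $f$, so $\|g\|_\infty\le C\|\theta-\theta'\|$. The claims for $\phi$ and $\cI$ follow.
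\end{proof}

\subsection{Fluctuations of the actual survey}

Give each animal, for each trap $k$ and label $b\in\{0,1\}$, an independent Poisson process of \emph{visits} with rate $\lambda_k(s,t,b)$. A visit is a capture if the trap is open, the animal is free, and the animal's current status is $b$. The animals with their visits form a Poisson process $\eta$ with intensity $\nu(\d z)$, say, and $\Xi=\Xi(\eta)$. We use two standard facts \citep[Theorems 4.4 and 18.7]{last2017}. The Mecke formula states that, for $F\ge0$,
\[
\E\sum_{\text{distinct }z_1,\dots,z_l\in\eta}F(z_1,\dots,z_l,\eta)=\int\E F(z_1,\dots,z_l,\eta+z_1+\dots+z_l)\,\d\nu^{\otimes l}.
\]
The Poincar\'e inequality states that $\Var F(\eta)\le\int\E\{F(\eta+z)-F(\eta)\}^2\,\nu(\d z)$ for square-integrable $F$.

Let $n(z)$ be the number of visits of $z$. Write $\xi\prec z$ if the record $\xi$ has the same center as $z$ and each of its captures is a visit of $z$ with the appropriate label. The mean of $n(z)$ given $s$ is at most $C$. The Mecke formula for the visits and \eqref{eq:basic} therefore give, for $g\ge0$,
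\begin{equation}
\label{eq:avail}
\int4^{n(z)}\sum_{\xi\prec z}g(\xi)\,\nu(\d z)\le C\int gp\,\d\xi\le C\mu g .
\end{equation}

To follow the effect of adding a fixed finite set $Z$ of animals, \emph{tag} these animals at time zero, together with every trap that they ever visit. Afterwards, whenever one party to a visit is tagged, tag the other. Let $M_Z$ be the number of animals tagged by time $J$. By induction over visits, untagged animals have the same records with and without $Z$. Hence $\|\Xi(\eta+Z)-\Xi(\eta)\|\le2M_Z$ in total variation.

Given the tagging history up to time $t$, the centers of untagged animals form a Poisson process with intensity at most $D$, and later visits are independent of the past given the centers. So each tagged trap, and each tagged animal of $\eta$, tags others at rate at most $C$. Comparison with a Yule process gives, for every $q$,
\begin{equation}
\label{eq:yule}
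\|M_Z\|_q\le C|Z|,\qquad |Z|:=\sum_{z\in Z}\{1+n(z)\}.
\end{equation}
The same argument shows that disabling at most $J$ traps changes at most $C$ records in expectation. Write $\Delta_z=\Xi(\eta+z)-\Xi(\eta)$ and $M_z=M_{\{z\}}$.

\begin{lem}
\label{lem:transport}
Suppose that $\Gamma\ge0$ satisfies $\Gamma(\xi,\Xi')\le C(1+\|\Xi'-\Xi''\|)^q\,\Gamma(\xi,\Xi'')$ for all $\xi$ and all finite configurations $\Xi',\Xi''$. Then, for every $a>1$,
\[
\int\E\Bigl[M_z^q\int\Gamma(\xi,\Xi)\,|\Delta_z|(\d\xi)\Bigr]\nu(\d z)\le C\int\|\Gamma(\xi,\Xi)\|_a\,\mu(\d\xi).
\]
\end{lem}

\begin{proof}
Each atom $\xi$ of $\Delta_{z_0}$ satisfies $\xi\prec z$ for a tagged animal $z$. Tracing its tag backwards gives a chain of distinct animals $z_0,z_1,\dots,z_l=z$, with $l\ge0$. For $m\ge1$, animal $z_m$ has a visit $(k_m,t_m)$ at which it was tagged, and $t_1<\dots<t_l$. Animal $z_{m-1}$ also visits $k_m$, and for $m\ge2$ this visit is distinct from $(k_{m-1},t_{m-1})$.

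Sum over all chains of visits with these properties, and apply the Mecke formula to $z_1,\dots,z_l$. Let $Z=\{z_0,\dots,z_l\}$. In $\eta+z_1+\dots+z_l$, the number of animals tagged from $z_0$ is at most $M_Z$, and the configuration of records is within $2M_Z$ of $\Xi(\eta)$. By H\"older's inequality and \eqref{eq:yule}, the contribution of a chain and a record $\xi\prec z_l$ is at most
\[
C\,\E\{M_Z^{2q}\,\Gamma(\xi,\Xi)\}\le C\,2^{|Z|}\,\|\Gamma(\xi,\Xi)\|_a .
\]

Now integrate over $z_0,\dots,z_{l-1}$ in this order, using the Mecke formula for their visits. Put $\bar\lambda_k(s)=B\eps I\{\|s-x_k\|\le1\}$. Animal $z_0$ contributes at most $C\int\bar\lambda_{k_1}D\le C$. For $1\le m<l$, animal $z_m$ contributes at most
\[
C\sum_{k_m}\int\bar\lambda_{k_m}(s)\bar\lambda_{k_{m+1}}(s)D(s)\,\d s\,\d t_m\le C\,\d t_m .
\]
The ordered times $t_1,\dots,t_{l-1}$ have volume at most $J^{l-1}/(l-1)!$. There are at most $n(z_l)\le2^{n(z_l)}$ choices for the last visit, so \eqref{eq:avail} bounds the integral over $z_l$. It also covers the case $l=0$. The total is at most $C\{1+\sum_{l\ge1}C^l/(l-1)!\}\int\|\Gamma(\xi,\Xi)\|_a\,\mu(\d\xi)$.
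\end{proof}

\begin{lem}
\label{lem:linear}
(i) For bounded $g$, $\Var(\Xi g)\le C\mu(g^2)$, with $C$ independent of $g$.

(ii) The mean measure $\bar\mu=\E\Xi$ satisfies $|\bar\mu-\mu|\le C\eps\mu$.

(iii) If $|g|\le C\eps$ and $\mu|g|\le C$, then $\|(\Xi-\mu)g\|_q\le C\sqrt\eps$ for every $q$.
\end{lem}

\begin{proof}
(i) We have $(\Delta_zg)^2\le2M_z\,|\Delta_z|(g^2)$. Apply the Poincar\'e inequality and Lemma~\ref{lem:transport} with $\Gamma=g^2$.

(ii) Fix $\xi$. Let $\E^\xi$ refer to the survey in which the trap--occasion pairs used by $\xi$ are disabled. These pairs have indicator $o(\xi)+c(\xi)$. Adding $\xi$ to a configuration in \eqref{eq:full}, and comparing with \eqref{eq:full} for the disabled survey, gives the exact formula
\[
\bar\mu(\d\xi)=p(\xi)\,\E^\xi(e^{-F})\,\d\xi,\qquad F=\ip{o(\xi)}{\Xi r}+\ip{r(\xi)}{1-\Xi c}\ge0,
\]
where $r$ still denotes the original hazards. Up to a constant, $F=\Xi g$ with $|g|\le C\eps$ and $\int|g|p\le C$. Part (i) for the disabled survey shows that $F$ has variance at most $C\eps$ there. The tagging argument gives $|\E^\xi F-\E F|\le C\eps$. A second-order Taylor expansion yields
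\begin{equation}
\label{eq:mbar}
\bar\mu(\d\xi)=p(\xi)\bigl[\exp\{-\ip{o(\xi)}{\bar\mu r}-\ip{r(\xi)}{1-\bar\mu c}\}+O(\eps)\bigr]\d\xi .
\end{equation}
Let $e(t)=\max_k\{|(\bar\mu-\mu)r_k(\cdot,t)|+|(\bar\mu-\mu)c_k(\cdot,t)|\}$. Compare \eqref{eq:mu} and \eqref{eq:mbar} for the survey with all hazards set to zero after $t$. Since $\sum_k(o_k+r_k)\le C$, in that survey $|\bar\mu-\mu|\le C(\eps+\int_0^te)\mu$. Integrating $r_k(\cdot,t)$ and $c_k(\cdot,t)$ gives $e(t)\le C(\eps+\int_0^te)$. Hence $e\le C\eps$, and the case $t=J$ proves (ii).

(iii) By (ii), it suffices to bound $F=\Xi g-\E\Xi g$. Part (i) gives $\|F\|_2\le C\sqrt\eps$. Since $|\Delta_zg|\le C\eps M_z$, for $q\ge2$ we have
\[
\bigl(|F+\Delta_zg|^q-|F|^q\bigr)^2\le C\eps M_z^{2q-1}(|F|+\eps)^{2q-2}\,|\Delta_z|(|g|).
\]
Apply the Poincar\'e inequality to $|F|^q$. Then apply Lemma~\ref{lem:transport} with $\Gamma=|g(\xi)|(|F|+\eps)^{2q-2}$ and $a=q/(q-1)$. This gives
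\[
\|F\|_{2q}^{2q}\le\|F\|_q^{2q}+C\eps(\|F\|_{2q}+\eps)^{2q-2}.
\]
All moments are finite because the number of animals is Poisson. Induction over $q=2,4,8,\dots$ finishes the proof.
\end{proof}

The next lemma controls all the nonlinear terms below. Only their variances are bounded. Their means may exceed $\sqrt K$, but they will cancel, and this is why Theorem~\ref{thm:eff}(ii) needs no relation between $K$ and $\eps$.

\begin{lem}
\label{lem:rem}
Let $V$ be a kernel with $|V|\le CW$, and let $|g|\le C$. Let $\chi(0)=0$ and $|\chi'|,|\chi''|\le C$. Put $\delta(\xi)=(\Xi-\mu)V(\xi,\cdot)$ and
\[
R=\Xi\{g\chi(\delta)\}-\chi'(0)\,\mu(g\delta).
\]
Then $\Var R\le CK\eps$.
\end{lem}

\begin{proof}
Adding $z$ changes $\delta$ by $\delta_z(\xi)=\Delta_zV(\xi,\cdot)$, where $|\delta_z|\le C\eps M_z$. It changes $R$ by
\[
\Delta_z\{g\chi(\delta+\delta_z)\}+\chi'(0)(\Xi-\mu)(g\delta_z)+\Xi\bigl[g\{\chi(\delta+\delta_z)-\chi(\delta)-\chi'(0)\delta_z\}\bigr].
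\]
The last expression in braces is at most $C|\delta_z|\{(|\delta|\wedge1)+\eps M_z\}$ in absolute value. So the change in $R$ is at most $CM_z\int\Gamma\,\d|\Delta_z|$ in absolute value, where
\[
\Gamma(\xi,\Xi)=|\delta(\xi)|+\bigl|(\Xi-\mu)\{gV(\cdot,\xi)\}\bigr|+\Xi\{(|\delta|\wedge1)W(\cdot,\xi)\}+\eps\{1+\Xi W(\cdot,\xi)\}.
\]
Its square is at most $CM_z^3\int\Gamma^2\,\d|\Delta_z|$. Adding or deleting $m$ records changes $\Gamma$ by at most $Cm\eps\{1+\Xi W(\cdot,\xi)\}\le Cm\Gamma$. Thus Lemma~\ref{lem:transport} applies to $\Gamma^2$, and the Poincar\'e inequality gives
\[
\Var R\le C\int\|\Gamma(\xi,\Xi)\|_4^2\,\mu(\d\xi).
\]

It remains to show that $\|\Gamma(\xi,\Xi)\|_4\le C\sqrt\eps$. Lemma~\ref{lem:linear}(iii) covers the first, second and fourth terms, and it shows that $\Xi W(\cdot,\xi)$ has bounded moments. By H\"older's inequality and Cauchy--Schwarz, the fourth moment of the third term is at most
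\[
\bigl[\E\{\Xi W(\cdot,\xi)\}^7\bigr]^{1/2}\bigl[\E\,\Xi\{\delta^8W(\cdot,\xi)\}\bigr]^{1/2}.
\]
The Mecke formula, \eqref{eq:avail}, \eqref{eq:yule} and Lemma~\ref{lem:linear}(iii) give
\[
\E\,\Xi\{\delta^8W(\cdot,\xi)\}\le\int\sum_{\xi'\prec z}W(\xi',\xi)\,\E\{|\delta(\xi')|+C\eps M_z\}^8\,\nu(\d z)\le C\eps^4 .
\]
Hence that fourth moment is at most $C\eps^2$, as required.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:score}}

The link with the observed data is the following exact identity.

\begin{lem}
\label{lem:exact}
Let $\rho$ be bounded with $\Pi\rho=0$, and put $\delta(\xi)=(\Xi-\mu)W(\xi,\cdot)$. Then $G=\Xi(\rho e^{-\delta})-\mu\rho$ has conditional mean zero given the observed data.
\end{lem}

\begin{proof}
Label the animals in random order. For a captured animal, condition on its history $\omega$ and on the records $\Xi^-$ of all other animals. The restriction in \eqref{eq:full} involves its record $\xi$ only through $\omega$. The conditional density of $\xi$ is therefore proportional to
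\[
p(\xi)\exp\{\ip{c(\xi)}{\Xi^-r}-\ip{r(\xi)}{1-\Xi^-c}\}.
\]
The function $o(\xi)+c(\xi)$ also depends only on $\omega$. By \eqref{eq:mu}, the density of $\mu(\cdot\mid\omega)$ is proportional to the same expression with $\mu$ in place of $\Xi^-$. The ratio of the two expressions is $\exp\{(\Xi^--\mu)W(\xi,\cdot)\}$, which equals $e^{\delta(\xi)}$ because $W(\xi,\xi)=0$. So the conditional mean of $\rho(\xi)e^{-\delta(\xi)}$ is a multiple of $\Pi\rho(\omega)=0$.

Now condition on the records of all captured animals. An uncaptured animal has $c=o=0$, so $\delta$ is now a fixed function on records without captures. By \eqref{eq:full} and \eqref{eq:mu}, the uncaptured animals form a Poisson process on these records with intensity $e^\delta\mu$. Their contribution to $\Xi(\rho e^{-\delta})$ has conditional mean $\mu(\rho I\{\text{no capture}\})$. This equals $\mu\rho$ because $\Pi\rho=0$.
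\end{proof}

For $g$ bounded by $C$, with coefficients $(v,w)$, define
\[
\cM(g)=(\Xi-\mu)v+\sum_{\xi\in\Xi}\sum_{(k,t)\in\xi}w_k(\xi,t)-\ip{\Xi(rw)}{1-\Xi c}.
\]
If the centers are revealed at independent uniform times in $(-1,0)$, this is the terminal value of a mean-zero martingale in the actual survey. Its jumps are bounded, and its quadratic variation is $\Xi(v^2+\sum_{(k,t)\in\xi}w_k^2)$. By Lemma~\ref{lem:linear} and \eqref{eq:rep}, the quadratic variation has variance $O(K)$ and mean
\begin{equation}
\label{eq:qv}
\Var\cM(g)=\mu(g^2)+O(K\eps).
\end{equation}
Substituting $1-\Xi c=y-(\Xi-\mu)c$ gives
\begin{equation}
\label{eq:mart}
\cM(g)=(\Xi-\mu)g^++R_g,\qquad R_g=\ip{(\Xi-\mu)c}{(\Xi-\mu)(rw)}.
\end{equation}
Lemma~\ref{lem:rem}, with weight one, $\chi(u)=u$ and $V(\xi,\xi')=\ip{c(\xi)}{(rw)(\xi')}$, shows that $\Var R_g\le CK\eps$.

Differentiating \eqref{eq:full} shows that the score of the full data is $\cM(\ell)$. Hence $S=\E\{\cM(\ell)\mid\text{data}\}$. Differentiation under the integral is justified because $\|\cM(\ell)\|\le C(K+\Xi1)$ and $\Xi1$ is Poisson.

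Let $\rho$ solve \eqref{eq:rho}, and let $G$ be as in Lemma~\ref{lem:exact}. Since $W\ge0$, we always have $\delta\ge-C$. So Lemma~\ref{lem:rem} applies with a function $\chi$ equal to $e^{-u}-1$ on $[-C,\infty)$. Using $\mu(\rho\delta)=(\Xi-\mu)\cW\rho$, we obtain
\[
G=(\Xi-\mu)(\rho-\cW\rho)+R,\qquad \Var R\le CK\eps .
\]
By \eqref{eq:rho} and \eqref{eq:T}, $\ell^+=f=\phi+\rho-\cW\rho$. Therefore
\[
\cM(\ell)-G=T-\mu\phi+R_\ell-R .
\]
The left side has mean zero, and its conditional mean given the data is $S$. Centering and conditioning give
\[
S-(T-\E T)=\E\{R_\ell-R-\E(R_\ell-R)\mid\text{data}\}.
\]
Jensen's inequality proves the main bound. The bound on $\E T-\mu\phi$ follows from Lemma~\ref{lem:linear}(ii).

For the variances, put $g=\ell-\rho^\sharp$. By \eqref{eq:sharp}, $g^+=\phi$, so \eqref{eq:mart} gives
\begin{equation}
\label{eq:Tmart}
\E\|T-\E T-\cM(g)\|^2\le CK\eps .
\end{equation}
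Also by \eqref{eq:sharp}, $\mu\{g(\rho^\sharp)^\top\}=\mu(\phi\rho^\top)=0$ and $\mu(\rho^\sharp\ell^\top)=\mu(\rho f^\top)$. Hence $\mu(gg^\top)=\mu(g\ell^\top)=K\cI$. The remaining claims follow from \eqref{eq:qv}, \eqref{eq:Tmart} and Cauchy--Schwarz. \qed

\subsection{Proof of Theorem~\ref{thm:eff}}

Write $T_\vartheta$ and $S_\vartheta$ for $T$ and $S$ computed at $\vartheta$. Lemmas~\ref{lem:solve} and~\ref{lem:linear}(i) show that, under any parameter value,
\begin{equation}
\label{eq:lip}
\|\Var(T_\vartheta-T_{\vartheta'})\|\le CK\|\vartheta-\vartheta'\|^2 .
\end{equation}
Together with Theorem~\ref{thm:score}, this gives
\begin{equation}
\label{eq:deriv}
\frac{\partial}{\partial\vartheta^\top}\E_\vartheta T_{\vartheta'}=\Cov_\vartheta(T_{\vartheta'},S_\vartheta)=K\bigl\{\cI(\vartheta')+O(\sqrt\eps+\|\vartheta-\vartheta'\|)\bigr\}.
\end{equation}

\emph{Nonsingularity.} Let $e$ be a unit vector and $\theta'=\theta+\sqrt\eps\,e$, which lies in $\Theta$ for small $\eps$. By Assumption~\ref{asp:id} and Lemma~\ref{lem:linear}(ii), some one-dimensional projection $F$ of $\Xi\psi$ satisfies $\E_{\theta'}F-\E_\theta F\ge K\sqrt\eps/B-CK\eps$. Along the segment from $\theta$ to $\theta'$, the derivative of its mean is
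\[
\Cov_\vartheta(F,e^\top S_\vartheta)\le CK\{e^\top\cI(\theta)e+C\sqrt\eps\}^{1/2}.
\]
Hence $e^\top\cI e\ge1/C$ when $\eps\le\eps_0$ and $\eps_0$ is small.

\emph{The estimator.} Summing Lemma~\ref{lem:linear}(i) over an orthonormal basis, and using Lemma~\ref{lem:linear}(ii), gives $\|\Xi\psi-\mu\psi\|\le CK\eps+O_P(\sqrt K)$. The map $\vartheta\mapsto\mu_\vartheta\psi$ is $CK$-Lipschitz. Assumption~\ref{asp:id} therefore gives $\|\theta^{(0)}-\theta\|\le C\eps+O_P(K^{-1/2})$. With probability arbitrarily close to one, $\theta^{(0)}$ thus lies in a deterministic set of boundedly many lattice points. Applying \eqref{eq:lip} and Theorem~\ref{thm:score} at each of them gives
\[
H:=(K\widetilde\cI)^{-1}(T_\vartheta-\E_\theta T_\vartheta)\big|_{\vartheta=\theta^{(0)}}=(K\cI)^{-1}S+K^{-1/2}O_P(\sqrt\eps+K^{-1/2}).
\]

Put $d_m=\theta^{(m)}-\theta$. By \eqref{eq:deriv}, before projection onto $\Theta$,
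\[
d_{m+1}=H+B_md_m+e_m,\qquad \|B_m\|\le C(\sqrt\eps+\|d_0\|+\|d_m\|).
\]
The simulation error $e_m$ has conditional second moment at most $C/(Km_*^2)$. Hence $e_*=\max_{m<m_*}\|e_m\|=o_P(K^{-1/2})$. If $\eps_0$ is small, induction shows that, with probability tending to one, no projection occurs, $\|B_m\|\le1/3$, and
\[
\|d_m\|\le3^{-m}\|d_0\|+2(\|H\|+e_*).
\]
Thus $d_{m_*-1}=O_P(K^{-1/2})$, and the last step proves (i).

If $K\eps^2\to0$, then $d_0=O_P(K^{-1/2})$ already. Replacing $\overline T_0$ by $\mu\phi$ gives $e_0=O(\eps)=o(K^{-1/2})$ by Theorem~\ref{thm:score}. So $d_1$ has the expansion in (i), and (iii) will follow from (ii).

\emph{Local asymptotic normality.} Let $\eps\to0$. By passing to subsequences, we may assume that $\cI$ converges. With $g$ as in \eqref{eq:Tmart}, the martingale ending at $\cM(g)/\sqrt K$ has jumps $O(K^{-1/2})$ and quadratic variation $\cI+o_P(1)$. These conditions imply asymptotic normality by Rebolledo's theorem \citep[Theorem II.5.1]{andersen1993}. Hence $Y=(T-\E T)/\sqrt K$ and $S/\sqrt K=Y+o_P(1)$ are asymptotically $N(0,\cI)$.

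For $u\in[0,1]$, put $\theta_u=\theta+u\tau/\sqrt K$ and $L_u=L(\theta_u)/L(\theta)$. Define $R_u$ by
\[
\partial_u\log L_u=\tau^\top S_{\theta_u}/\sqrt K=\tau^\top Y-u\tau^\top\cI\tau+R_u .
\]
Theorem~\ref{thm:score} at $\theta_u$, with \eqref{eq:lip} and \eqref{eq:deriv}, gives
\[
\E_\theta(L_u|R_u|)=\E_{\theta_u}|R_u|\le C(\sqrt\eps+K^{-1/2}).
\]
Let $a_u=u\tau^\top Y-u^2\tau^\top\cI\tau/2$. Then
\[
L_1e^{-a_1}-1=\int_0^1e^{-a_u}L_uR_u\,\d u=o_P(1),
\]
because $\sup_u|a_u|=O_P(1)$. This proves the expansion in (ii). By (i), $\widehat\theta$ is asymptotically linear in the exact score. Le Cam's third lemma shows that it is regular, and it attains the convolution bound. Finally, $\cI(\widehat\theta)-\cI(\theta)=o_P(1)$ by Lemma~\ref{lem:solve}. \qed

\subsection{Proofs of the propositions}

Assumptions~\ref{asp:scale} and~\ref{asp:smooth} are immediate in both settings. For Assumption~\ref{asp:id}, it suffices that $\theta\mapsto\mu_\theta\psi/K$ converges in $C^1(\Theta)$ to an injective map with injective derivative. Indeed, such a limit is bi-Lipschitz by compactness, and its difference from $\mu_\theta\psi/K$ has Lipschitz constant $o(1)$.

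\begin{proof}[Proof of Proposition~\ref{prop:grid}]
Let $a(s,t)$ be the probability that an animal is free in the reference survey. On each occasion, compare $(a,y)$ with the spatially constant solution of $a'=-\alpha ay$ and $y'=-\alpha D_0ay$ started at $(1,1)$. That solution has $y=1-D_0(1-a)$, and $\bar p=1-a(1)$ satisfies \eqref{eq:mass}.

Let $e(m,t)$ be the largest discrepancy at points more than $m$ inside the square. The Riemann sums $\eps\sum_kG_\sigma(s-x_k)$ converge uniformly to one at points more than one unit inside. Hence $e(m,t)\le o(1)+C\int_0^te(m-1,u)\,\d u$ for $m\ge2$, and iteration gives $e(m,t)\le o(1)+C^m/(m-1)!$. The same argument applies to the derivatives in $\theta$. Since $K\eps\to\infty$, a boundary strip of fixed width has $\mu$-mass $o(K)$.

Let $\psi$ consist of the indicator of capture on occasion 1, the indicator of capture on both occasions 1 and 2, and the latter multiplied by the squared distance between the two traps. Then, in $C^1(\Theta)$,
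\[
\mu\psi/K\to\Bigl(D_0\bar p,\ D_0\bar p^2,\ 2D_0\bar p^2\!\int\|u\|^2G_\sigma(u)\,\d u\Bigr).
\]
The probability $\bar p$ has positive derivative in $\alpha$. The integral has positive derivative in $\sigma$, equal to the variance of $\|u\|^2$ under $G_\sigma$ divided by $\sigma^3$. Assumption~\ref{asp:id} follows.

For uniformly bounded functions of records, write $g\approx g'$ if $g-g'\to0$ uniformly as $K$ and the depth of the center inside the square tend to infinity. This implies $\mu\{(g-g')^2\}=o(K)$. The operators $\Pi$ and $\cW$ preserve $\approx$, because they are bounded on $L^\infty$ and have bounded spatial range. Away from the boundary, the density of $\mu$ is $1+o(1)$ times the product of $(D_0/\eps)\prod_{(k,t)\in\xi}\eps G_\sigma(s-x_k)$ and a fixed density for the capture times. Under the latter, occasions are independent and identically distributed.

Let $\mathcal U$ be the space of functions $F_0+\sum_{(k,t)\in\xi}F(t)$, where $F_0$ is constant, $F$ is bounded with period one, and neither depends on $K$. By \eqref{eq:lf}, the $D_0$ and $\alpha$ coordinates of $f$ are $\approx$ members of $\mathcal U$. For $g\in\mathcal U$, the product form shows that $\Pi g$ is $\approx$ a linear combination of the indicator of capture and the number of captures. Thus $\rho=(1-\Pi)g$ is $\approx$ a function of the capture times alone, symmetric in the occasions. So $\mu(\rho c_k)$ and $\mu(\rho r_k)$ have periodic limits that do not depend on $k$, and $\cW\rho$ is $\approx$ a member of $\mathcal U$. By induction, every iterate in \eqref{eq:iter} is $\approx$ a member of $(1-\Pi)\mathcal U$. The iteration converges at a rate independent of $K$. Hence these two coordinates of $\phi$ are within $o(\sqrt K)$, in $L^2(\mu)$, of the span of the indicator of capture and the number of captures.

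Since $\int\partial_\sigma G_\sigma=0$, the $\sigma$ coordinate satisfies $f_\sigma\approx\sum_{(k,t)\in\xi}\partial_\sigma\log G_\sigma(s-x_k)$. Hence $\Pi f_\sigma\approx U$, where $U=0$ for uncaptured animals. Put $\rho=(1-\Pi)f_\sigma$. By the product form, its conditional mean given the traps and times is $\approx0$, so $\mu(\rho c_k)\to0$ away from the boundary. Its conditional mean given the center and times is also $\approx0$. Indeed, the displacements $x_k-s$ converge in law to independent draws from $G_\sigma$, and $f_\sigma$ and $U$ are in the limit the scores of these draws and of their differences. So $\mu(\rho r_k)\to0$ as well, and $\cW\rho\approx0$. Thus $\rho$ solves \eqref{eq:rho} up to $o(\sqrt K)$ in $L^2(\mu)$, and \eqref{eq:coercive} gives $\mu\{(\phi_\sigma-U)^2\}=o(K)$. Lemma~\ref{lem:linear}(i) and Theorem~\ref{thm:score} complete the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:region}]
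For all $x,s\in\R^2$, define $y(x,t)$ and $a(s,t)$ on occasion $j$ by
\begin{equation}
\label{eq:pde}
\partial_t\log y=-\alpha_j\int_{\mathcal E}g_\sigma(x-s)a(s,t)D_\beta(s)\,\d s,\qquad
\partial_t\log a=-\alpha_j\int g_\sigma(x-s)y(x,t)\,\kappa(\d x).
\end{equation}
Both start at one. The function $y$ is reset to one after each occasion, and $a$ is reset only in the SCR survey. With $\kappa$ replaced by the empirical distribution of the traps, this is the reference survey.

Let the $j$th component of $\psi$ be $g_1(\cdot-x_k)\in L^2(\R^2)$ if the animal is in trap $k$ on occasion $j$, and zero if it is not caught then. Applying Gronwall's inequality to \eqref{eq:pde} and its derivative in $\theta$ shows that, in $C^1(\Theta)$,
\[
\mu\psi_j/K\to\int g_1(\cdot-x)\{1-y(x,j)\}\,\kappa(\d x).
\]
Gaussian convolution is injective, so this limit determines $y(\cdot,j)$ on a disc. By analyticity it determines, for all $x\in\R^2$,
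\[
F_j(x):=-\log y(x,j)=\int_{\mathcal E}g_\sigma(x-s)H_j(s)\,\d s,\qquad H_j=\alpha_jD_\beta\bar a_j,\qquad \bar a_j(s)=\int_{j-1}^ja(s,t)\,\d t .
\]
Likewise, if a directional derivative of the limit vanishes, then so does that of $F_j$ on $\R^2$. By \eqref{eq:pde}, $\log\bar a_j$ and its derivatives in $\theta$ are real analytic on $\R^2$ and tend to zero as $\|s\|\to\infty$.

\emph{Injectivity.} Suppose that $\theta$ and $\theta^*$ give the same $F_1,\dots,F_J$. Since $\log F_j(x)/\|x\|^2\to-1/(2\sigma^2)$ as $\|x\|\to\infty$, we have $\sigma=\sigma^*$. Deconvolution gives $H_j=H_j^*$ almost everywhere on $\mathcal E$. On each piece of the partition, the polynomial $\log(\alpha_jD_\beta)-\log(\alpha_j^*D_{\beta^*})$ therefore agrees with $\log\bar a_j^*-\log\bar a_j$ on a set of positive area. By analyticity they agree on $\R^2$. A polynomial that tends to zero at infinity is zero. Hence $\alpha_jD_\beta=\alpha_j^*D_{\beta^*}$ and $\bar a_j=\bar a_j^*$ for every $j$.

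Suppose that $\alpha_1^*>\alpha_1$. On the first occasion, $u=\log(a/a^*)$ and $v=\log(y^*/y)$ start at zero and satisfy
\[
\partial_tv=\alpha_1\int_{\mathcal E}g_\sigma\,(a-a^*)D_\beta\,\d s,\qquad
\partial_tu=\alpha_1\int g_\sigma\,(y^*-y)\,\d\kappa+(\alpha_1^*-\alpha_1)\int g_\sigma\,y^*\,\d\kappa .
\]
By the mean value theorem, $a-a^*$ and $y^*-y$ are bounded positive multiples of $u$ and $v$. This is therefore a linear Volterra system with a nonnegative kernel and a positive source in the equation for $u$. Its Neumann series gives $u>0$ for $t>0$, contradicting $\bar a_1=\bar a_1^*$. By symmetry, $\alpha_1=\alpha_1^*$. It follows that $\beta=\beta^*$, and then that $\alpha_j=\alpha_j^*$ for all $j$.

\emph{Injectivity of the derivative.} Let a dot now denote a directional derivative for which every $\dot F_j$ vanishes. Then, for all $x$,
\[
\int_{\mathcal E}g_\sigma(x-s)H_j(s)\bigl\{\dot\sigma\|x-s\|^2/\sigma^3+\dot H_j(s)/H_j(s)\bigr\}\,\d s=0 .
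\]
The ratio $\dot H_j/H_j$ is bounded. If $\dot\sigma\ne0$, the expression in braces has one sign for large $x$, which is impossible. So $\dot\sigma=0$, and deconvolution gives $\dot H_j=0$. The polynomial argument shows that $\alpha_jD_\beta$ and $\bar a_j$ have zero derivative. On the first occasion, $u=-\dot a/a$ and $v=\dot y/y$ satisfy a Volterra system of the same kind, with source $\dot\alpha_1\int g_\sigma y\,\d\kappa$. If $\dot\alpha_1\ne0$, then $u$ has a strict sign for $t>0$, and $\bar a_1$ has nonzero derivative. Hence $\dot\alpha_1=0$, and then $\dot\beta=0$ and $\dot\alpha_j=0$ for all $j$.

This verifies Assumption~\ref{asp:id}. Since $K\eps^2=1/K$, Theorem~\ref{thm:eff}(iii) applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Andersen et al.(1993)]{andersen1993}
Andersen, P.~K., Borgan, \O., Gill, R.~D., and Keiding, N. (1993). \emph{Statistical Models Based on Counting Processes}. Springer.

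\bibitem[Baer et al.(2026)]{baer2026}
Baer, B.~R., Borchers, D.~L., and Distiller, G. (2026). Capture history analysis for spatial wildlife surveys with detection times. arXiv:2607.28455.

\bibitem[Borchers and Efford(2008)]{borchers2008}
Borchers, D.~L. and Efford, M.~G. (2008). Spatially explicit maximum likelihood methods for capture--recapture studies. \emph{Biometrics}, 64:377--385.

\bibitem[Br\'emaud(1981)]{bremaud1981}
Br\'emaud, P. (1981). \emph{Point Processes and Queues: Martingale Dynamics}. Springer.

\bibitem[Combes and Thomas(1973)]{combes1973}
Combes, J.~M. and Thomas, L. (1973). Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators. \emph{Communications in Mathematical Physics}, 34:251--270.

\bibitem[Della Maestra and Hoffmann(2023)]{dellamaestra2023}
Della Maestra, L. and Hoffmann, M. (2023). The LAN property for McKean--Vlasov models in a mean-field regime. \emph{Stochastic Processes and their Applications}, 155:109--146.

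\bibitem[Distiller and Borchers(2015)]{distiller2015}
Distiller, G. and Borchers, D.~L. (2015). A spatially explicit capture--recapture estimator for single-catch traps. \emph{Ecology and Evolution}, 5:5075--5087.

\bibitem[Efford(2004)]{efford2004}
Efford, M.~G. (2004). Density estimation in live-trapping studies. \emph{Oikos}, 106:598--610.

\bibitem[Efford(2023)]{efford2023}
Efford, M.~G. (2023). ipsecr: An R package for awkward spatial capture--recapture data. \emph{Methods in Ecology and Evolution}, 14:1182--1189.

\bibitem[Efford et al.(2009)]{efford2009}
Efford, M.~G., Borchers, D.~L., and Byrom, A.~E. (2009). Density estimation by spatially explicit capture--recapture: likelihood-based methods. In \emph{Modeling Demographic Processes in Marked Populations}, pages 255--269. Springer.

\bibitem[Gouri\'eroux et al.(1993)]{gourieroux1993}
Gouri\'eroux, C., Monfort, A., and Renault, E. (1993). Indirect inference. \emph{Journal of Applied Econometrics}, 8:S85--S118.

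\bibitem[Graham and M\'el\'eard(1997)]{graham1997}
Graham, C. and M\'el\'eard, S. (1997). Stochastic particle approximations for generalized Boltzmann models and convergence estimates. \emph{Annals of Probability}, 25:115--132.

\bibitem[Heidari and Podolskij(2025)]{heidari2025}
Heidari, A. and Podolskij, M. (2025). Local asymptotic normality for discretely observed McKean--Vlasov diffusions. arXiv:2511.13366.

\bibitem[Last and Penrose(2017)]{last2017}
Last, G. and Penrose, M. (2017). \emph{Lectures on the Poisson Process}. Cambridge University Press.

\bibitem[Leslie and Davis(1939)]{leslie1939}
Leslie, P.~H. and Davis, D.~H.~S. (1939). An attempt to determine the absolute number of rats on a given area. \emph{Journal of Animal Ecology}, 8:94--113.

\bibitem[Louis(1982)]{louis1982}
Louis, T.~A. (1982). Finding the observed information matrix when using the EM algorithm. \emph{Journal of the Royal Statistical Society, Series B}, 44:226--233.

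\bibitem[Stoyan and Grabarnik(1991)]{stoyan1991}
Stoyan, D. and Grabarnik, P. (1991). Second-order characteristics for stochastic structures connected with Gibbs point processes. \emph{Mathematische Nachrichten}, 151:95--100.

\bibitem[van der Vaart and Wellner(1996)]{vdvw1996}
van der Vaart, A.~W. and Wellner, J.~A. (1996). \emph{Weak Convergence and Empirical Processes}. Springer.

\bibitem[Zippin(1958)]{zippin1958}
Zippin, C. (1958). The removal method of population estimation. \emph{Journal of Wildlife Management}, 22:82--90.

\end{thebibliography}

\end{document}
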